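\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[authoryear,round]{natbib}

\newcommand{\real}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{\bf Wald admissibility in partial conjunction testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial conjunction test asks whether an effect is present in at least $r$ of $n$ studies. The standard tests, due to Benjamini and Heller, discard the $r-1$ smallest p-values and combine the others. Wang and Owen gave conditions under which no monotone test improves on them. The known non-monotone improvements gain power by rejecting true nulls more often. We ask whether power can be gained at no cost, which is the question of admissibility in Wald's sense. Take $r\ge2$, independent studies in the usual parametric models, and any smooth symmetric combination, such as Fisher's or Stouffer's. We prove that the test is admissible if and only if $r>(n+1)/2$. Otherwise there is a test with the same type I error at every null parameter and strictly greater power at every alternative. The gain can be as large as the level $\alpha$ permits. For fixed $r\ge2$ and many normal studies, Fisher's version is dominated in this exact sense by a test whose power tends to one above the Ingster--Donoho--Jin detection boundary, where Fisher's power tends to $\alpha$.
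\end{abstract}

\section{Introduction}

A meta-analysis of $n$ studies can be significant because of one study alone. To claim that a finding replicates, one tests the partial conjunction (PC) null hypothesis that fewer than $r$ of the studies have an effect. The Benjamini--Heller partial conjunction (BHPC) test does this by combining the $n-r+1$ largest p-values \citep{BH08}. The case $r=2$ is the minimal claim of replicability, and Fisher's combination is used for it in systematic reviews. See \citet{BH23} for a survey.

Discarding the strongest evidence looks wasteful, so it is natural to ask whether BHPC tests can be improved. \citet{WO19} gave a two-part answer. Among monotone level $\alpha$ tests, a sensitive BHPC test built on an admissible combination cannot be improved. Among all level $\alpha$ tests it can, by also rejecting when every p-value is close to one.

The second part says little against the BHPC test, because the added rejections raise the type I error wherever it was below $\alpha$. The same trade underlies the constructions of \citet{Leh52}, \citet{Ber89} and \citet{MC21} for $r=n$, and the conditional test of \citet{LZJ22} for general $r$. \citet{PW99} argue that such examples count against the criterion, $\alpha$-admissibility, and not against the classical tests. Wald's criterion, $d$-admissibility, is not open to this objection. It recognizes an improvement only if no error probability of either kind goes up. Here we determine when smooth BHPC tests meet Wald's criterion, with no monotonicity restriction on the competitors.

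\begin{table}[ht]
\centering
\caption{\label{tab:cases}Four outcomes of four studies, with Fisher's BHPC p-value for $r=2$.}
\begin{tabular}{cccccc}
Case & $p_1$ & $p_2$ & $p_3$ & $p_4$ & BHPC p-value\\
\midrule
A & 0.13 & 0.13 & 0.10 & 0.10 & 0.047\\
B & 0.40 & 0.40 & 0.01 & 0.01 & 0.045\\
\midrule
C & 0.13 & 0.40 & 0.01 & 0.10 & 0.104\\
D & 0.40 & 0.13 & 0.10 & 0.01 & 0.104
\end{tabular}
\end{table}

Table~\ref{tab:cases} shows why there may be room to improve. At level $0.05$ the test rejects A and B and accepts C and D. Each study takes the same two values in the upper pair as in the lower pair. So if we reverse all four decisions on small cubes of equal size, the rejection probability is unchanged whenever at most one study is non-null. This exchange loses power at some alternatives. The question is whether exchanges can be combined so as to gain power at all of them.

We find a sharp threshold. For $r\ge2$, a smooth BHPC test is $d$-admissible exactly when $r>(n+1)/2$. In particular, the usual test of minimal replicability is inadmissible as soon as there are three studies. So is the likelihood ratio test for normal means. The better test need not reject any implausible outcome: it can agree with the BHPC test outside an arbitrarily small neighborhood of one borderline point.

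We also show that the gain can be large. Fisher's combination has little power against sparse effects, and \citet{BH23} ask for PC tests that adapt to the number of non-null studies. Tests that adapt in the sense of minimax rates are known \citep{CV19}. For the global null, the power enhancement principle \citep{FLY15,KP19} adds to the rejection region an event of vanishing null probability. At each finite $n$ this has a price, because Fisher's test of the global null is admissible for normal means. For fixed $r\ge2$ and large $n$ we show that the price can be removed entirely.

Section~\ref{sec:prelim} gives notation and background. Section~\ref{sec:main} proves the threshold. Section~\ref{sec:gain} constructs the test with a large gain. Section~\ref{sec:conclusion} discusses limitations and open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}

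Study $i$ tests $H_{0i}:\theta_i=0$ against $\theta_i\in\Theta_{1i}$ and reports a p-value $P_i$. The $P_i$ are independent, and $P_i$ is uniform under $H_{0i}$. We work with $X_i=-\log P_i$, whose density we write as $f_{\theta_i}(x)e^{-x}$, so that $f_0=1$. The family of likelihood ratios $f_{\theta_i}$ may differ between studies. Put
\[
\ell_{\theta_i}=\log f_{\theta_i},\qquad f_\theta(x)=\prod_i f_{\theta_i}(x_i),\qquad q(x)=\exp\Bigl(-\sum_i x_i\Bigr).
\]
We use the last two notations for subvectors as well. The null space $\Theta_0^{r/n}$ consists of those $\theta$ with at most $r-1$ non-null components, and $\Theta_1^{r/n}$ is its complement.

As in \citet{WO19}, $1{:}n=\{1,\dots,n\}$, the complement of $u\subset1{:}n$ is $-u$, and $x_u{:}x'_{-u}$ is the point that agrees with $x$ on $u$ and with $x'$ elsewhere. The vector of ones is $\one$, and $e_r(\lambda)=\sum_{|S|=r}\prod_{i\in S}\lambda_i$. Cubes are parallel to the axes, and unmarked integrals are with respect to Lebesgue measure.

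A test is a measurable function of $X$ with values in $[0,1]$. It is nonrandomized if its values are $0$ and $1$.

\begin{defn}[$d$-admissibility]
The test $\psi$ dominates $\varphi$ if $\e_\theta\psi\le\e_\theta\varphi$ on $\Theta_0^{r/n}$ and $\e_\theta\psi\ge\e_\theta\varphi$ on $\Theta_1^{r/n}$, with strict inequality somewhere. A test that is not dominated is $d$-admissible. We say that $\psi$ \emph{strictly improves} $\varphi$ if
\[
\e_\theta\psi=\e_\theta\varphi\ \text{ for all }\theta\in\Theta_0^{r/n},
\qquad
\e_\theta\psi>\e_\theta\varphi\ \text{ for all }\theta\in\Theta_1^{r/n}.
\]
\end{defn}

\begin{defn}[Balance]
An integrable function $h$ is \emph{balanced} if $\int hL=0$ for every bounded measurable $L$ that depends on at most $r-1$ coordinates.
\end{defn}

Given a nonrandomized test $\varphi$, its \emph{sign} is $s=1-2\varphi$. The sign is $1$ where $\varphi$ accepts and $-1$ where it rejects. Then $\psi=\varphi+h/q$ is a test exactly when $0\le sh\le q$, and
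\begin{equation}\label{eq:diff}
\e_\theta\psi-\e_\theta\varphi=\int hf_\theta .
\end{equation}
If $h$ is balanced, its marginals of order $r-1$ vanish, so \eqref{eq:diff} is zero on $\Theta_0^{r/n}$.

\subsection{BHPC p-values}

Let $k=n-r+1$ and $0<\alpha<1$. A generalized BHPC (GBHPC) test \citep{WO19} rejects when $g_u(P_u)\le\alpha$ for every $u$ with $|u|=k$. Here each $g_u$ is a non-decreasing valid p-value for the global null on $u$. When all the $g_u$ equal one symmetric function $g$, we get the BHPC test. It rejects when
\begin{equation}\label{eq:bhpc}
G(X_{(1)},\dots,X_{(k)})\ge0,
\end{equation}
where $X_{(1)}\le\dots\le X_{(n)}$ and $G(x)=\alpha-g(e^{-x_1},\dots,e^{-x_k})$. The function $G$ is symmetric and non-decreasing.

\begin{defn}[Smoothness]
The BHPC test is \emph{smooth} if there is $x_0>0$ such that $G(x_0\one)=0$, $G$ is $C^2$ near $x_0\one$, and $\nabla G(x_0\one)\ne0$.
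\end{defn}

\begin{exmp}
Fisher's BHPC test rejects when $X_{(1)}+\dots+X_{(k)}\ge c_n$, where $c_n$ is the upper $\alpha$ quantile of the Gamma$(k,1)$ distribution. It is smooth for every $\alpha$, as are the Stouffer, logit and Cauchy versions.
\end{exmp}

\begin{exmp}
For two-sided tests based on $Z_i\sim\mathcal N(\theta_i,1)$, the likelihood ratio test of the PC null rejects when the sum of the $k$ smallest $Z_i^2$ is large. It is a smooth BHPC test.
\end{exmp}

\section{$d$-admissibility of BHPC tests}\label{sec:main}

We use three assumptions on the individual studies.

\begin{assumption}[Weak alternatives]\label{as:weak}
For each $i$, the null distribution of $X_i$ is a limit in total variation of distributions with $\theta_i\in\Theta_{1i}$.
\end{assumption}

\begin{assumption}[Completeness]\label{as:complete}
For each $i$, the family of distributions of $X_i$ is boundedly complete.
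\end{assumption}

\begin{assumption}[Regular likelihood ratios]\label{as:regular}
For $\theta_i\in\Theta_{1i}$, the function $\ell_{\theta_i}$ has a positive derivative on $(0,\infty)$. The family $\{\log\ell'_{\theta_i}:\theta_i\in\Theta_{1i}\}$ is equicontinuous at each point.
\end{assumption}

All three hold for one-sided $z$-tests of $\theta_i=0$ against $\theta_i>0$, where $\ell'_{\theta_i}$ is $\theta_i$ times a fixed continuous function. They also hold for $\chi^2$ and $F$ tests with any degrees of freedom, and hence for two-sided $z$- and $t$-tests. There $f_{\theta_i}(x)\propto H(\theta_i y(x))$, where $\theta_i$ is the noncentrality, $y$ and $y'$ are positive and continuous, and $H$ is a hypergeometric function ${}_0F_1$ or ${}_1F_1$. The ratio $H'(w)/H(w)$ is positive and continuous on $[0,\infty)$, and is asymptotic to $w^{-1/2}$ or to $1$. So its logarithm is uniformly continuous in $\log w$, which gives Assumption~\ref{as:regular}. The other two assumptions are standard for these families.

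\begin{thm}\label{thm:adm}
Let $(n+1)/2<r\le n$. Under Assumptions~\ref{as:weak} and~\ref{as:complete}, every GBHPC test is $d$-admissible.
\end{thm}

\begin{thm}\label{thm:inadm}
Let $2\le r\le(n+1)/2$. Under Assumption~\ref{as:regular}, every smooth BHPC test $\varphi$ is strictly improved by a nonrandomized test. That test can be chosen to equal $\varphi$ outside any given neighborhood of $x_0\one\in\real^n$.
\end{thm}

Under all three assumptions, then, a smooth BHPC test with $r\ge2$ is $d$-admissible if and only if $r>(n+1)/2$.

\subsection{Admissibility}

The proof of Theorem~\ref{thm:adm} uses the argument from tomography that additive sets are determined by their marginals \citep{FLRS90,Kem91}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:adm}]
Suppose that $\psi$ dominates the GBHPC test $\varphi$, and put $h=(\psi-\varphi)q$. By Assumption~\ref{as:weak}, every null distribution of $X$ is a limit of alternatives. Hence $\int hf_\theta=0$ on $\Theta_0^{r/n}$. By Assumption~\ref{as:complete}, the $f_{\theta_i}$ span a dense subspace of $L^1(e^{-x}dx)$. Their products over any $r-1$ studies therefore span a dense subspace of the corresponding product space, and so $h$ is balanced.

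Let $L$ be the number of sets $u$ with $g_u(P_u)>\alpha$. Since $k\le r-1$, we have $\int hL=0$. Now $L=0$ where $\varphi$ rejects, while $L\ge1$ and $h\ge0$ where it accepts. So $h=0$ almost everywhere on the acceptance region. On the rejection region $h\le0$, and $\int h=0$. Thus $\psi=\varphi$ almost everywhere, a contradiction.
\end{proof}

\begin{rem}\label{rem:count}
Smoothness cannot be dropped from Theorem~\ref{thm:inadm}. Let $N$ be the number of p-values that are at most a fixed cutoff, and reject when $N\ge j$. The same proof with $L=N-j+1/2$ shows that this test is $d$-admissible for every $r\ge2$. Bonferroni's BHPC test has this form.
\end{rem}

\subsection{Inadmissibility}

In this subsection $2\le r\le(n+1)/2$ and $d=n-r\ge r-1$. Constants $C$, and those implied by $O(\cdot)$, depend only on $n$ and $r$.

The rejection region has corners where the $r$ largest $X_i$ are tied. We first construct a balanced exchange at such a corner, which gains power unless the effects are very strong. We then place infinitely many exchanges along the corners, so that the losses of each are covered by a later one.

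Write $x=(y,z)\in\real^d\times\real^r$, and let $Q_0=[-2d-8,2d+8]^n$ and $\sigma_0(y)=y_1+\dots+y_d$. Call a $C^2$ function $\sigma$ on $[-2d-8,2d+8]^d$ \emph{$\gamma$-flat} if $\sigma-\sigma_0$ and its first and second partial derivatives are at most $\gamma$ in absolute value. The \emph{corner test} on $Q_0$ rejects when $\sigma(y)+z_j\ge0$ for all $j\in1{:}r$. The next lemma is where the condition on $r$ enters.

\begin{lem}\label{lem:corner}
There are $\gamma>0$, $M<\infty$ and a cube $K_0\subset Q_0$, depending only on $n$ and $r$, with the following property. For every $\gamma$-flat $\sigma$, the corner test accepts on $K_0$, and there is a balanced $h$ supported in $Q_0$ with
\begin{equation}\label{eq:corner}
1_{K_0}\le sh\le M,\qquad \int h(x)\prod_{i\in S}x_i\,dx=1\quad\text{whenever }|S|=r.
\end{equation}
Here $s$ is the sign of the corner test.
\end{lem}

\begin{proof}
Assume $\gamma\le1/4$, and put $w=-z$, so that the test rejects when $\sigma(y)\ge\max_jw_j$. For $1\le t\le2$ define
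\[
Y_t=\{y:\min_ly_l>-t,\ \sigma(y)<t\},\qquad J_t=(-2d-4-t,\,t),
\]
and $\Omega_t=\{x:y\in Y_t,\ w\in J_t^r\}$. On $Y_t$ we have $y_l<2d+1$ and $\sigma(y)>-2d-1$. Thus $\Omega_2$ stays at distance at least $2$ from the boundary of $Q_0$.

Let $\cl$ be the linear span of the bounded Borel functions on $Q_0$ of at most $r-1$ coordinates, together with the monomials $\prod_{i\in S}x_i$ for $|S|=r$. It contains every polynomial of degree $r$. Put
\[
N_t(L)=\int_{\Omega_t}|L|,\qquad V(L)=\int_{Q_0}(sL)_+ .
\]
The first three steps prove that, for small $\gamma$,
\begin{equation}\label{eq:apriori}
N_1(L)\le CV(L)\quad\text{for all }L\in\cl.
\end{equation}
The last step deduces the lemma by duality.

\smallskip\noindent\emph{Step 1: $L$ is small near the faces.}
Let $0<\eta\le\delta\le1$. For $i\in1{:}r$ put $\zeta_i=\sigma(y)-w_i$, and define
\[
\Sigma_i(t)=\{x\in\Omega_t:|\zeta_i|<\eta,\ \zeta_j>\delta\text{ for }j\ne i\},
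\qquad
\langle L\rangle_t=\frac1\eta\sum_{i=1}^r\int_{\Sigma_i(t)}|L|.
\]
We claim that, when $t+\delta\le2$,
\begin{align}
\langle L\rangle_t&\le C\delta^{-1}N_{t+\delta}(L),\label{eq:trace}\\
\langle L\rangle_t&\le C\eta^{-1}V(L)+C\eta\delta^{-2}N_{t+\delta}(L).\label{eq:slab}
\end{align}

Take the cubes of a grid of mesh $\delta/(8n)$ that meet $\Sigma_i(t)$, and double each about its center. The doubled cubes $Q$ have bounded overlap and lie in $\Omega_{t+\delta}$. On each of them $\zeta_j>0$ for $j\ne i$, so $s=-\operatorname{sgn}\zeta_i$ almost everywhere on $Q$.

Let $L=\sum_{|S|\le r}L_S$ be the ANOVA decomposition of $L$ for the uniform distribution on $Q$. Then $\int_Q|L_S|\le2^r\int_Q|L|$. Each $L_S$ is affine in at least one of the $d+1$ variables $y_1,\dots,y_d,w_i$. Indeed, if $|S|<r$ then $L_S$ omits one of them, because $d+1\ge r$. If $|S|=r$, then $L_S$ is a multiple of a product of centered coordinates.

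Let $I$ be a segment across $Q$ in the direction of that variable. On $I$,
\[
\sup|L_S|+\delta\operatorname{Lip}(L_S)\le C\delta^{-1}\int_I|L_S|,\qquad
\tfrac12\le|\zeta_i'|\le2,\qquad|\zeta_i''|\le1 .
\]
The part of $I$ where $|\zeta_i|<\eta$ has length at most $4\eta$. Integrating over the segments and summing over $S$ and $Q$ gives \eqref{eq:trace}.

Next let $\chi:Q\to[0,1]$ equal $1$ on the grid cube, vanish on $\partial Q$, and have Lipschitz constant at most $C/\delta$. On $I$, regard $\chi L_S/|\zeta_i'|$ as a function of $\zeta_i$, and extend it by zero. Its Lipschitz constant is at most $C\delta^{-2}\int_I|L_S|$. Since $\operatorname{sgn}$ is odd, this gives
\[
\Bigl|\int_{Q\cap\{|\zeta_i|<\eta\}}\chi L\operatorname{sgn}\zeta_i\Bigr|\le C\eta^2\delta^{-2}\int_Q|L|.
\]
On $Q$ we have $|L|=2(sL)_++L\operatorname{sgn}\zeta_i$ almost everywhere, and \eqref{eq:slab} follows.

\smallskip\noindent\emph{Step 2: the faces control the rest.}
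Let $F\in\cl$ have no $z_1\cdots z_r$ term. We claim that
\begin{equation}\label{eq:prop}
N_t(F)\le e^{C/\delta}\langle F\rangle_{t+r(2d+5)\delta}
\end{equation}
whenever the last subscript is at most $2$.

Let $\mathsf A_j$ average over $w_j\in J_*=(-2d-4,-2d-3)$. For $v\subset1{:}r$ put
\[
F_v=\prod_{j\in v}(1-\mathsf A_j)\prod_{j\notin v}\mathsf A_j\,F .
\]
Then $F=\sum_vF_v$, and $F_v\in\cl$ depends only on $(y,w_v)$. Every summand of $F$ omits some $w_j$, so $F_{1{:}r}=0$.

Fix $v\ne1{:}r$ and $i\notin v$. Put $t'=t+(2d+3)\delta$ and
\[
Z=\{(y,w_v)\in Y_{t'}\times J_t^{v}:\zeta_j>\delta\text{ for all }j\in v\}.
\]
The function $F_v+F_{v\cup\{i\}}$ is a signed sum of $2^{|v|}$ averages of $F$, none of which averages over $w_i$. Integrate the inequality $|F_v|\le|F_v+F_{v\cup\{i\}}|+|F_{v\cup\{i\}}|$ over $(y,w_v)\in Z$, over $|\zeta_i|<\eta$, and over $J_*$ in the remaining coordinates. All points at which $F$ or $F_{v\cup\{i\}}$ is evaluated lie in $\Sigma_i(t'+\delta)$. Using \eqref{eq:trace} for $F_{v\cup\{i\}}$, we get
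\begin{equation}\label{eq:Z}
\int_Z|F_v|\le C\langle F\rangle_{t'+\delta}+C\delta^{-1}N_{t'+2\delta}(F_{v\cup\{i\}}).
\end{equation}

If $v$ is empty, then $Z\supset Y_t$. Otherwise, each summand of $F_v$ is either affine in $y_1$ or involves at most $r-2<d$ of the $y_l$. So $D_1^2D_2\cdots D_dF_v=0$, where $D_l$ is the forward difference in $y_l$ with step $\delta$. This expresses $F_v$ at $y$ as a signed sum of $2^{d+1}-1$ of its values at translates of $y$, counted with multiplicity. Each translation lowers no coordinate, and raises $\sigma$ by more than $\delta/2$ and less than $2(d+1)\delta$.

Let $I(a)$ be the integral of $|F_v|$ over $\{y\in Y_{t'}:\sigma(y)>a\}\times J_t^v$. It follows that $I(a-\delta/2)\le2^{d+1}I(a)$ for $a\le t+\delta$. Also $I(t+\delta)\le\int_Z|F_v|$. After $O(1/\delta)$ steps we reach $a<-2d-1$, which covers all of $Y_{t'}$. In both cases, \eqref{eq:Z} therefore gives
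\[
N_t(F_v)\le e^{C/\delta}\bigl\{\langle F\rangle_{t+(2d+5)\delta}+N_{t+(2d+5)\delta}(F_{v\cup\{i\}})\bigr\}.
\]
Applying this at most $r$ times for each $v$ proves \eqref{eq:prop}.

\smallskip\noindent\emph{Step 3: proof of \eqref{eq:apriori}.}
Let $\kappa$ be the coefficient of $z_1\cdots z_r$ in $L$, and let $\Pi=\prod_j(\sigma_0(y)+z_j)\in\cl$. Then $\langle\Pi\rangle_t\le C(\eta+\gamma)$. Apply \eqref{eq:prop} to $L-\kappa\Pi$ and \eqref{eq:slab} to $L$, and rescale $\delta$ by a constant. For some $C_0=C_0(n,r)$ we obtain
\begin{equation}\label{eq:master}
N_t(L-\kappa\Pi)\le e^{C_0/\delta}\bigl\{\eta^{-1}V(L)+\eta N_{t+\delta}(L)+(\eta+\gamma)|\kappa|\bigr\}
\end{equation}
whenever $1\le t<t+\delta\le2$ and $0<\eta\le\delta/C_0$.

We remove the middle term by iterating over nested domains, a device familiar from elliptic regularity theory. Take
\[
\delta_j=1/(4j^2),\qquad \eta_j=\exp(-C_0/\delta_j-j^2),\qquad t_1=3/2,\qquad t_{j+1}=t_j+\delta_j<2 .
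\]
Then $N_{t_j}(L)\le e^{-j^2}N_{t_{j+1}}(L)+e^{Cj^2}\{V(L)+|\kappa|\}$. Since $N_2(L)<\infty$ and $\sum_j\exp(Cj^2-\sum_{l<j}l^2)<\infty$, we get $N_{3/2}(L)\le C\{V(L)+|\kappa|\}$. Now \eqref{eq:master} with $t=1$ and $\delta=1/2$ gives
\begin{equation}\label{eq:near}
N_1(L-\kappa\Pi)\le C\eta^{-1}V(L)+C(\eta+\gamma)|\kappa| .
\end{equation}

Let $K_0$ and $K_0'$ be the cubes of side $1/(4n)$ centered at $y=0$ and, respectively,
\[
w=(\tfrac12,-\tfrac12,\dots,-\tfrac12),\qquad w=(\tfrac12,\tfrac12,-\tfrac12,\dots,-\tfrac12).
\]
The second cube exists because $r\ge2$. Both lie in $\Omega_1$, and $s=1$ on both. On them $|\Pi|\ge4^{-r}$, with opposite signs. Integrating $\kappa\Pi\le L_++|L-\kappa\Pi|$ over the one where $\kappa\Pi\ge0$ yields
\[
|\kappa|\le C\{V(L)+N_1(L-\kappa\Pi)\}.
\]
No constant so far depends on $\eta$ or $\gamma$. Fix both small enough. Then this inequality and \eqref{eq:near} give $|\kappa|\le CV(L)$, and \eqref{eq:apriori} follows.

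\smallskip\noindent\emph{Step 4: duality.}
For $|S|=r$, let $c_S(L)$ be the coefficient of $\prod_{i\in S}x_i$ in $L$. It is a fixed multiple of $\int_{K_0}L\prod_{i\in S}(x_i-\bar x_i)$, where $\bar x$ is the center of $K_0$. By \eqref{eq:apriori} there is $M'=M'(n,r)$ with
\[
\sum_{|S|=r}c_S(L)-\int_{K_0}L\le M'V(L)\qquad\text{for all }L\in\cl.
\]
The functional $V$ is sublinear on $L^1(Q_0)$. By the Hahn--Banach theorem, the left side extends to a linear functional on $L^1(Q_0)$ that is at most $M'V$. The extension is integration against a bounded function $h'$. Testing it on $\pm s1_A$ for measurable sets $A$ shows that $0\le sh'\le M'$. Then $h=h'+1_{K_0}$ satisfies $\int hL=\sum_Sc_S(L)$ on $\cl$, which proves the lemma with $M=M'+1$.
\end{proof}

We now assemble the exchanges, with the point $x_0\one$ moved to the origin. As in the classical arguments of \citet{Bir55} and \citet{Ste56}, a strong alternative mainly sees the points of highest likelihood. We arrange that this likelihood always grows from one exchange to the next.

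\begin{prop}\label{prop:cascade}
There is $\iota=\iota(n,r)>0$ with the following property. Let $G$ be symmetric, non-decreasing and $C^2$ near $0\in\real^k$, with $G(0)=0$ and $\nabla G(0)\ne0$. Let $s$ be the sign of the test \eqref{eq:bhpc}. For every $\delta>0$ there are a balanced $h$ supported in $(-\delta,\delta)^n$, a closed cube $K\subset(-\delta,\delta)^n$ on which $s=1$, and $c>0$, such that $1_K\le sh\le M$ and
\begin{equation}\label{eq:cascade}
\int he^{\ell}\ge c\,e_r(\lambda)\max_Ke^{\ell}.
\end{equation}
This holds for all $\lambda\in[0,\infty)^n$ and all $\ell(x)=\sum_i\ell_i(x_i)$ such that each $\ell_i$ is $C^1$ with $|\ell_i'-\lambda_i|\le\iota\lambda_i$ on $(-\delta,\delta)$.
\end{prop}

\begin{proof}
Put $\Lambda=\max_i\lambda_i$. By symmetry and the implicit function theorem, there is a $C^2$ function $\sigma$ near $0\in\real^d$ with $\sigma(0)=0$ and $\nabla\sigma(0)=\one$, such that near the origin $G(y,z_1)\ge0$ if and only if $\sigma(y)+z_1\ge0$. Let $b(\tau)=-\sigma(-\tau\one)$, so that $b(0)=0$ and $b'(0)=d$.

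For $|u|=r$, let $x^u(\tau)$ have coordinates $b(\tau)$ on $u$ and $-\tau$ elsewhere. Fix $\tau_*>0$ so small that, for $0\le\tau\le\tau_*$, these points lie in $(-\delta/2,\delta/2)^n$, $|b'(\tau)-d|\le\iota$, and the linear function with gradient $\nabla\sigma(-\tau\one)$ is $(\gamma/2)$-flat.

\smallskip\noindent\emph{Step 1: the likelihood grows along the corners.}
Let $\bar\ell(\tau)=\max_u\ell(x^u(\tau))$. For small $\iota$ we claim that
\begin{equation}\label{eq:growth}
\bar\ell(\tau')-\bar\ell(\tau)\ge\tfrac12\Lambda(\tau'-\tau),\qquad0<\tau<\tau'<\tau_* .
\end{equation}
The function $\bar\ell$ is Lipschitz. At a point of differentiability its derivative is that of $\ell(x^u(\tau))$ for any maximizing $u$, namely
\[
d\sum_{i\in u}\lambda_i-\sum_{j\notin u}\lambda_j+O(\iota\Lambda).
\]
Exchanging $i\in u$ with $j\notin u$ cannot increase $\ell(x^u(\tau))$, so $\lambda_i\ge\lambda_j-2\iota\Lambda$. Hence some $i_1\in u$ has $\lambda_{i_1}\ge(1-2\iota)\Lambda$. Since $r\ge2$, there is another $i_2\in u$, and $d\lambda_{i_2}\ge\sum_{j\notin u}\lambda_j-2d\iota\Lambda$. The derivative is therefore at least $d\Lambda-O(\iota\Lambda)\ge\Lambda/2$.

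\smallskip\noindent\emph{Step 2: the exchanges.}
For $j\ge1$ put $\tau_j=\tau_*(1-2^{-j})$ and $\varepsilon_j=\varepsilon4^{-j}$, and let $Q_{j,u}=x^u(\tau_j)+\varepsilon_jQ_0$. For small $\varepsilon$ these cubes are disjoint and lie in $(-\delta,\delta)^n$. On $Q_{j,u}$, the $k$ smallest coordinates are then the $d$ outside $u$ and the smallest one in $u$.

In the coordinates $\xi=(x-x^u(\tau_j))/\varepsilon_j$, the test on $Q_{j,u}$ is thus the corner test for
\[
y\mapsto\{\sigma(-\tau_j\one+\varepsilon_jy)-\sigma(-\tau_j\one)\}/\varepsilon_j .
\]
For small $\varepsilon$ all these functions are $\gamma$-flat. Let $h_{j,u}(\xi)$ be given by Lemma~\ref{lem:corner}. Set $h(x)=h_{j,u}(\xi)$ on $Q_{j,u}$, and $h=0$ outside these cubes. Then $h$ is balanced. Let $K$ be the image of $K_0$ in one of the cubes $Q_{1,u}$.

\smallskip\noindent\emph{Step 3: the gain at one scale.}
From here on we use only that $h_{j,u}$ is balanced, has the moments in \eqref{eq:corner}, and is bounded by $2M$. Put
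\[
\Delta_i=\exp\{\ell_i(x_i^u(\tau_j)+\varepsilon_j\xi_i)-\ell_i(x_i^u(\tau_j))\}-1 .
\]
Expanding $\prod_i(1+\Delta_i)$ and using balance gives
\[
\int_{Q_{j,u}}he^\ell=\varepsilon_j^n\,e^{\ell(x^u(\tau_j))}\sum_{|S|\ge r}\int h_{j,u}\prod_{i\in S}\Delta_i\,d\xi .
\]
Let $H_j$ be the sum of these integrals over $u$, and let $A_j=\varepsilon_j^{n+r}e_r(\lambda)e^{\bar\ell(\tau_j)}$.

If $\varepsilon_j\Lambda\le\iota$, then $\Delta_i=\varepsilon_j\lambda_i(\xi_i+O(\iota))$. By \eqref{eq:corner}, the sum over $S$ is then $\varepsilon_j^re_r(\lambda)(1+O(\iota))$. We fix $\iota$ so small that \eqref{eq:growth} holds and
\begin{equation}\label{eq:good}
H_j\ge A_j/2\quad\text{whenever }\varepsilon_j\Lambda\le\iota .
\end{equation}
For every $j$ we have $|\Delta_i|\le C\varepsilon_j\lambda_ie^{C\varepsilon_j\Lambda}$, and so
\[
|H_j|\le A_j^+:=CA_je^{C\varepsilon_j\Lambda}.
\]
We take this $C$ large enough that also $A_1^+\ge\varepsilon_1^{n+r}e_r(\lambda)\max_Ke^\ell$.

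\smallskip\noindent\emph{Step 4: summing over scales.}
Let $l$ be the first index with $\varepsilon_l\Lambda\le\iota$. Take $\varepsilon$ so small that $C\varepsilon_j\le\tau_*2^{-j-3}$ for all $j$. For $j<l$, \eqref{eq:growth} gives $\bar\ell(\tau_l)-\bar\ell(\tau_j)\ge\Lambda\tau_*2^{-j-2}$. If $l\ge2$, then $\Lambda>\iota4^{l-1}/\varepsilon$, and so
\[
\sum_{j<l}A_j^+\le Cl\,4^{l(n+r)}\exp\bigl(-\iota\tau_*2^{l-4}/\varepsilon\bigr)A_l .
\]
For small $\varepsilon$ this is at most $A_l/4$, for all $l\ge2$ at once. None of the conditions on $\varepsilon$ involves $\ell$ or $\lambda$. By \eqref{eq:good},
\begin{equation}\label{eq:positive}
\int he^\ell=\sum_jH_j\ge A_l/4 .
\end{equation}
Finally, $A_1^+\le A_l$ if $l\ge2$, and $A_1^+\le Ce^{C\iota}A_l$ if $l=1$. This proves \eqref{eq:cascade}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:inadm}]
Put $\lambda_i=\ell'_{\theta_i}(x_0)$, which is positive exactly when study $i$ is non-null. By Assumption~\ref{as:regular}, for all small $\delta<x_0$ and every $\theta$ we have $|\ell'_{\theta_i}-\lambda_i|\le\iota\lambda_i$ on $(x_0-\delta,x_0+\delta)$. We may also assume that $q_0\le q\le2q_0$ on $(x_0-\delta,x_0+\delta)^n$, for some $q_0>0$.

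Take $h$ from Proposition~\ref{prop:cascade}, translated to $x_0\one$, and let $\psi=\varphi+q_0h/(Mq)$. This is a test. Since $h$ is balanced, $\psi$ has the same null rejection probabilities as $\varphi$. On $\Theta_1^{r/n}$ we have $e_r(\lambda)>0$, so by \eqref{eq:diff} and \eqref{eq:positive} it has strictly greater power.

To remove the randomization we use a theorem of \citet{GKRS91}. It says that if $\mu$ is a finite absolutely continuous measure on $\real^n$ and $0\le p\le1$, then there is an indicator $\tilde p$ such that $p\,d\mu$ and $\tilde p\,d\mu$ have the same marginals on every set of $n-1$ coordinates. Apply it on each cube $Q_{j,u}$, with $d\mu=q\,dx$ and $p=s(\psi-\varphi)$.

The test $\varphi+s\tilde p$ is nonrandomized. It corresponds to replacing $h$ by $Mqs\tilde p/q_0$, which is bounded by $2M$. Since $r\le n-1$, each piece is still balanced and has the same moments in \eqref{eq:corner}. Steps 3 and 4 used nothing else, so \eqref{eq:positive} still holds.
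\end{proof}

\begin{rem}
For $r=2$ the theorem also covers the weighted Stouffer GBHPC test studied by \citet{WO19}. That test rejects when $\sum_{i\ne j}a_i\Phi^{-1}(1-P_i)\ge c_j$ for all $j$, with weights $a_i>0$. Solve the $n$ equations $\sum_{i\ne j}b_i=c_j$, and use the coordinates $a_i\Phi^{-1}(1-P_i)-b_i$. The test becomes \eqref{eq:bhpc} with $G$ a sum. Assumption~\ref{as:regular} is preserved by this change of variables, and the proof applies with $q$ replaced by the new null density.
\end{rem}

\section{The size of the power gain}\label{sec:gain}

In this section $Z_i\sim\mathcal N(\theta_i,1)$ with $\theta\in\real^n$, and $P_i=2\Phi(-|Z_i|)$. We fix $r\ge2$ and $\alpha$, and write $\varphi_n$ for Fisher's BHPC test. Constants now depend only on $r$ and $\alpha$. The first theorem says that any sufficiently rare bounded event can be added to the rejection region at no cost.

\begin{thm}\label{thm:free}
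There are $C_1$ and $n_0$ such that the following holds for $n\ge n_0$ and $2\log n\le T\le\sqrt n$. Let $E\subset[0,T]^n$ be measurable, with
\begin{equation}\label{eq:rare}
\Pr_0(X\in E\mid X_v)\le e^{-C_1T}\quad\text{almost surely, whenever }|v|=r-1 .
\end{equation}
Then $\varphi_n$ is strictly improved by a test that equals $1$ on $E$.
\end{thm}

The second theorem chooses $E$ to detect sparse effects. The detection boundary for the global null \citep{Ing97,DJ04} is
\[
\rho^*(\beta)=\begin{cases}\beta-1/2,&1/2<\beta\le3/4,\\ (1-\sqrt{1-\beta})^2,&3/4<\beta<1.\end{cases}
\]

\begin{thm}\label{thm:sparse}
For all large $n$ there is a test $\psi_n$ that strictly improves $\varphi_n$, such that the following holds for every $\beta\in(1/2,1)$ and $\rho>\rho^*(\beta)$. If $\lceil n^{1-\beta}\rceil$ components of $\theta$ have absolute value $\sqrt{2\rho\log n}$ and the others are zero, then
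\[
\e_\theta\psi_n\to1\qquad\text{and}\qquad\e_\theta\varphi_n\to\alpha .
\]
\end{thm}

For $r=1$ there is no such test. Fisher's acceptance region is then convex in $Z$, so the test is $d$-admissible \citep{Bir55,Ste56}.

We need some facts about the normal likelihood. Let $t(x)$ be the value of $|Z_i|$ when $X_i=x$. Then
\[
\ell'_{\theta_i}(x)=|\theta_i|\tanh(|\theta_i|t(x))\,t'(x),
\]
and $t'$ is Mills' ratio at $t$. Thus $t'\le\min(2,1/t)$, while $t\sim\sqrt{2x}$ and $t'\sim1/t$ as $x\to\infty$. Put $\mu_i=\min(\theta_i^2,|\theta_i|)$, and let $\mu_*$ be the product of the $r$ largest $\mu_i$. Then $\ell'_{\theta_i}$ is non-decreasing in $|\theta_i|$, and $0\le\ell'_{\theta_i}\le2\mu_i$.

For $a>0$, the ratio $\tanh(at_1)/\tanh(at_2)$ lies between $1$ and $t_1/t_2$. Hence for any $\iota>0$ there is $\delta\in(0,1/4)$ such that, for all large $B$ and all $\theta_i$,
\begin{equation}\label{eq:normal}
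B\ell'_{\theta_i}(B)\ge\mu_i,\qquad
|\ell'_{\theta_i}(x)-\ell'_{\theta_i}(B)|\le\iota\,\ell'_{\theta_i}(B)\ \text{ if }|x-B|\le2\delta B .
\end{equation}

The next lemma bounds the power that a balanced function can lose.

\begin{lem}\label{lem:loss}
If $h$ is balanced and supported in $[0,B]^n$, with negative part $h^-$, then
\[
\int hf_\theta\ge-e^2(2nB)^r\mu_*\int h^-f_\theta .
\]
\end{lem}

\begin{proof}
Put $t_i=2nB\mu_i$, and order the studies so that $t_1\ge\dots\ge t_n$. Let $j$ be the number of $t_i$ above $1$. If $j\ge r$ the claim is immediate.

Otherwise write $f_\theta=\tilde f\prod_{i>j}(1+\Delta_i)$, where $\Delta_i=f_{\theta_i}(x_i)/f_{\theta_i}(0)-1$. The factor $\tilde f\le f_\theta$ depends only on $x_1,\dots,x_j$, and $0\le\Delta_i\le2t_i/n$ on $[0,B]$. Expand the product. The terms with fewer than $r-j$ factors $\Delta_i$ integrate to zero against $h\tilde f$. The other terms are non-negative, and their sum is at most $(1+2/n)^nt_{j+1}\cdots t_r\le e^2t_1\cdots t_r$.
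\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:free}]
Let $m=2r-1$. Apply Proposition~\ref{prop:cascade} in dimension $m$, with $G(x)=x_1+\dots+x_r$ and with $\delta$ as in \eqref{eq:normal}. Call the resulting function $h^*$ and the cube $K$. Let $K'$ be the concentric cube with half the side. Fix $\Gamma$ so large that $3/\Gamma$ is less than both $\delta$ and a quarter of the side of $K$. Put $B_j=\Gamma^jT$ for $0\le j\le r$.

Write $\omega=e^{-C_1T}$. The constants $C$ below do not depend on $C_1$, which is chosen last. Fixed powers of $n$ and of $B_j$ are absorbed into factors $e^{CT}$.

\smallskip\noindent\emph{Step 1: exchanges that gain power.}
For $x'\in\real^{n-m}$ let $a(x')=(c_n-\sum_ix_i')/r$. For $j\in1{:}r$ define
\[
W_j=\{x'\in[0,2B_{j-1}]^{n-m}:|a(x')-B_j|\le3B_{j-1}\},\qquad D_j=B_j(\one+K').
\]
For each ordered $m$-tuple $U$ of distinct studies, put
\[
h_{j,U}(x)=h^*\Bigl(\frac{x_U-a(x_{-U})\one}{B_j}\Bigr)\,q(x_{-U})\,1_{W_j}(x_{-U}).
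\]
This function is balanced, as we see by integrating over $x_U$ first.

On its support the coordinates in $U$ are within $2\delta B_j$ of $B_j$, so they exceed all the others. Fisher's statistic there is the sum of the coordinates outside $U$ and the $r$ smallest in $U$. So $\varphi_n$ coincides there with the test for which $h^*$ was built. Also $D_j\subset a(x')\one+B_jK$ for $x'\in W_j$. With $s$ the sign of $\varphi_n$, we conclude that
\begin{equation}\label{eq:floor}
sh_{j,U}\ge1_{D_j}(x_U)\,q(x_{-U})\,1_{W_j}(x_{-U}).
\end{equation}

For fixed $x_{-U}\in W_j$, \eqref{eq:normal} lets us apply \eqref{eq:cascade} with $\lambda_i=B_j\ell'_{\theta_i}(B_j)\ge\mu_i$. Integrating over $x_{-U}$ gives
\begin{equation}\label{eq:slack}
\int h_{j,U}f_\theta\ge c\,e_r(\mu_U)A_{j,U},\qquad
A_{j,U}=\Pr_\theta(X_{-U}\in W_j)\max_{D_j}f_{\theta_U}.
\end{equation}

\smallskip\noindent\emph{Step 2: paying for the added rejections.}
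Let $p=q1_E(1-\varphi_n)$, and fix disjoint $m$-tuples $U_1,\dots,U_r$. We construct $\xi_1,\dots,\xi_r$ such that $h_0=p-\sum_j\xi_j$ is balanced and
\begin{equation}\label{eq:xi}
|\xi_j|\le\omega e^{CT}\,1_{D_j}(x_{U_j})\,q(x_{-U_j})\,1_{W_j}(x_{-U_j}).
\end{equation}

Let $\pi_j$ be the uniform density on $D_j$. Let $\mathsf S_j$ be the operator that integrates out $x_{U_j}$ and multiplies by $\pi_j(x_{U_j})$. These operators commute. Any $r-1$ coordinates miss some $U_j$, so $\prod_j(1-\mathsf S_j)p$ is balanced. By telescoping, this function equals
\[
p-\sum_j\mathsf S_j\prod_{i<j}(1-\mathsf S_i)p=p-\sum_j\pi_j(x_{U_j})\,p_j(x_{-U_j}),
\]
where $p_j$ is supported in $[0,2B_{j-1}]^{n-m}$. By \eqref{eq:rare}, the marginals of $p$ on fewer than $r$ coordinates are at most $\omega$. All marginals of the $\pi_i$ are at most $1$ for large $n$. So the marginal $p_{j,v}$ of $p_j$ on a set $v$ with $|v|<r$ satisfies $|p_{j,v}|\le2^r\omega$.

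Next we move $p_j$ into $W_j$. Let $\nu_j$ be the null density on $\real^{n-m}$, conditioned on
\[
W_j'=\{x'\in[0,T]^{n-m}:|a(x')-B_j|\le T\}.
\]
Since $c_n-rB_j=n+O(\sqrt n)$, Stirling's formula for the Gamma density shows that $W_j'$ has null probability at least $T/(C\sqrt n)-ne^{-T}$. This is at least $1/\sqrt n$ for large $n$.

For a function $L$ of at most $r-1$ coordinates and any two points $x,x'$, inclusion and exclusion gives the anchored decomposition
\[
L(x)=\sum_{|S|<r}\sum_{v\subset S}(-1)^{|S|-|v|}L(x_v{:}x'_{-v}).
\]
Integrate this against $p_j(x)\nu_j(x')$. It shows that $p_j-\tilde p_j$ is balanced, where
\[
\tilde p_j(x)=\sum_{|S|<r}\sum_{v\subset S}(-1)^{|S|-|v|}\,p_{j,v}(x_v)\,\nu_{j,-v}(x_{-v}).
\]
Here all sets and complements are taken within $-U_j$, and $\nu_{j,-v}\le\sqrt n\,q(x_{-v})$ is a marginal of $\nu_j$.

Changing fewer than $r$ coordinates within $[0,2B_{j-1}]$ changes $a$ by less than $2B_{j-1}$. So $\tilde p_j$ is supported in $W_j$, where $q(x_v)\ge e^{-2rB_{j-1}}$. Therefore $\xi_j=\pi_j\tilde p_j$ has the required properties.

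\smallskip\noindent\emph{Step 3: the power.}
For a constant $C_2$ to be chosen, let
\[
h=h_0+\omega e^{C_2T}\sum_{j,U}h_{j,U}.
\]
This function is balanced. We have $h_0^-\le\sum_j|\xi_j|$, so Lemma~\ref{lem:loss} and \eqref{eq:xi} give
\[
\int h_0f_\theta\ge-\omega e^{CT}\mu_*\sum_jA_{j,U_j}.
\]

Suppose that $i\in U$, $i'\notin U$ and $|\theta_{i'}|\ge|\theta_i|$. Replacing $i$ by $i'$ in $U$ does not decrease $A_{j,U}$. Indeed, $W_j$ is symmetric, the ratio $f_{\theta_{i'}}/f_{\theta_i}$ is non-decreasing, and the maximum over $D_j$ is at its upper corner, whose coordinates exceed those of every point of $W_j$.

So for each $j$, some $U$ that lists the $m$ largest $|\theta_i|$ has $A_{j,U}\ge A_{j,U_j}$. For that $U$ we have $e_r(\mu_U)\ge\mu_*$. By \eqref{eq:slack},
\[
\int hf_\theta\ge\omega\,(ce^{C_2T}-e^{CT})\,\mu_*\sum_jA_{j,U_j}.
\]
For large $C_2$ this is positive at every $\theta\in\Theta_1^{r/n}$.

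\smallskip\noindent\emph{Step 4: the result is a test.}
By \eqref{eq:floor} and \eqref{eq:xi}, $sh\ge0$ when $C_2$ is large. Fix such a $C_2$. On $[0,T]^n$ we have $h=p$. Elsewhere $|h|\le\omega e^{(C_2+C)T}q$, because $q(x_U)\ge e^{-2mB_r}$ on the support of $h_{j,U}$. Taking $C_1\ge C_2+C$ gives $0\le sh\le q$. Thus $\varphi_n+h/q$ is a test that strictly improves $\varphi_n$, and it equals $1$ on $E$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sparse}]
We use an event of higher criticism type, following \citet{DJ04}. Let $T=(\log n)^2$, and let $R_t$ be the number of coordinates above $t$. Let $E$ be the set of $x\in[0,T]^n$ such that
\[
R_t\ge ne^{-t}+(\log n)^4\bigl(1+\sqrt{ne^{-t}}\bigr)\quad\text{for some integer }t\in[1,T].
\]
Under $\theta=0$ and given $r-1$ coordinates, $R_t$ is stochastically at most $r+\mathrm{Bin}(n,e^{-t})$. Bernstein's inequality bounds the probability in \eqref{eq:rare} by $T\exp\{-(\log n)^4/C\}$. So Theorem~\ref{thm:free} applies for large $n$. It gives a test $\psi_n$ that does not depend on $\beta$ or $\rho$.

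Now take $\theta$ as in the statement. Put $\gamma=\min(4\rho,1)$ and $t=\lceil\gamma\log n\rceil$. The mean of $R_t$ exceeds $ne^{-t}$ by
\[
\Delta=n^{1-\beta-(\sqrt\gamma-\sqrt\rho)_+^2+o(1)},
\]
and its variance is at most $ne^{-t}+\Delta$. The condition $\rho>\rho^*(\beta)$ gives
\[
1-\beta-(\sqrt\gamma-\sqrt\rho)_+^2>(1-\gamma)/2 .
\]
So $\Delta$ exceeds $1+\sqrt{ne^{-t}}$ by a positive power of $n$. Also $\max_iX_i=O_p(\log n)$. By Chebyshev's inequality, $\e_\theta\psi_n\ge\Pr_\theta(X\in E)\to1$.

The non-null studies and the $r-1$ discarded ones change Fisher's statistic by $O_p(n^{1-\beta}\log n)=o_p(\sqrt n)$, compared with a sum of $n$ standard exponential variables. The central limit theorem then gives $\e_\theta\varphi_n\to\alpha$.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

For $r\ge2$, a smooth BHPC test is admissible in Wald's sense exactly when $r>(n+1)/2$. Above this threshold, the null rejection probabilities determine the test. At or below it, they leave enough freedom to gain power at every alternative. The inadmissibility of these tests is therefore not just an effect of comparing tests by their maximal type I error. For Fisher's combination with many studies, the gain can approach $1-\alpha$.

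These are existence results. The improved tests rest on the Hahn--Banach theorem, they are built for one level at a time, and those of Section~\ref{sec:gain} may be randomized. For small $n$ our construction guarantees only a very small gain. When the BHPC test is monotone admissible in the sense of \citet{WO19}, no monotone p-value can give the improvement. Explicit improvements with a useful gain for a handful of studies would be valuable.

Two further questions remain. Simes' combination is not smooth and is not a counting rule as in Remark~\ref{rem:count}, so our theorems do not decide its status when $r\le(n+1)/2$. Also, we have used independent studies and point nulls. Dependence, composite component nulls, or a requirement that the effects share a sign would change which exchanges preserve the type I error, and may move the threshold.

\begin{thebibliography}{99}

\bibitem[Benjamini and Heller(2008)]{BH08}
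Benjamini, Y. and R. Heller (2008). Screening for partial conjunction hypotheses. \emph{Biometrics} 64, 1215--1222.

\bibitem[Berger(1989)]{Ber89}
Berger, R. L. (1989). Uniformly more powerful tests for hypotheses concerning linear inequalities and normal means. \emph{J. Amer. Statist. Assoc.} 84, 192--199.

\bibitem[Birnbaum(1955)]{Bir55}
Birnbaum, A. (1955). Characterizations of complete classes of tests of some multiparametric hypotheses, with applications to likelihood ratio tests. \emph{Ann. Math. Statist.} 26, 21--36.

\bibitem[Bogomolov and Heller(2023)]{BH23}
Bogomolov, M. and R. Heller (2023). Replicability across multiple studies. \emph{Statist. Sci.} 38, 602--620.

\bibitem[Carpentier and Verzelen(2019)]{CV19}
Carpentier, A. and N. Verzelen (2019). Adaptive estimation of the sparsity in the Gaussian vector model. \emph{Ann. Statist.} 47, 93--126.

\bibitem[Donoho and Jin(2004)]{DJ04}
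Donoho, D. and J. Jin (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 962--994.

\bibitem[Fan et~al.(2015)]{FLY15}
Fan, J., Y. Liao, and J. Yao (2015). Power enhancement in high-dimensional cross-sectional tests. \emph{Econometrica} 83, 1497--1541.

\bibitem[Fishburn et~al.(1990)]{FLRS90}
Fishburn, P. C., J. C. Lagarias, J. A. Reeds, and L. A. Shepp (1990). Sets uniquely determined by projections on axes I. Continuous case. \emph{SIAM J. Appl. Math.} 50, 288--306.

\bibitem[Gutmann et~al.(1991)]{GKRS91}
Gutmann, S., J. H. B. Kemperman, J. A. Reeds, and L. A. Shepp (1991). Existence of probability measures with given marginals. \emph{Ann. Probab.} 19, 1781--1797.

\bibitem[Ingster(1997)]{Ing97}
Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6, 47--69.

\bibitem[Kemperman(1991)]{Kem91}
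Kemperman, J. H. B. (1991). Sets of uniqueness and systems of inequalities having a unique solution. \emph{Pacific J. Math.} 148, 275--301.

\bibitem[Kock and Preinerstorfer(2019)]{KP19}
Kock, A. B. and D. Preinerstorfer (2019). Power in high-dimensional testing problems. \emph{Econometrica} 87, 1055--1069.

\bibitem[Lehmann(1952)]{Leh52}
Lehmann, E. L. (1952). Testing multiparameter hypotheses. \emph{Ann. Math. Statist.} 23, 541--552.

\bibitem[Liang et~al.(2022)]{LZJ22}
Liang, B., L. Zhang, and L. Janson (2022). Powerful partial conjunction hypothesis testing via conditioning. arXiv:2212.11304.

\bibitem[Miles and Chambaz(2021)]{MC21}
Miles, C. H. and A. Chambaz (2021). Optimal tests of the composite null hypothesis arising in mediation analysis. arXiv:2107.07575.

\bibitem[Perlman and Wu(1999)]{PW99}
Perlman, M. D. and L. Wu (1999). The Emperor's new tests. \emph{Statist. Sci.} 14, 355--369.

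\bibitem[Stein(1956)]{Ste56}
Stein, C. (1956). The admissibility of Hotelling's $T^2$-test. \emph{Ann. Math. Statist.} 27, 616--623.

\bibitem[Wang and Owen(2019)]{WO19}
Wang, J. and A. B. Owen (2019). Admissibility in partial conjunction testing. \emph{J. Amer. Statist. Assoc.} 114, 158--168. arXiv:1508.00934.

\end{thebibliography}

\end{document}
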